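# The chordal variety of a Veronese variety, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanev proved that the cone over the chordal variety of a Veronese variety is normal and Cohen–Macaulay with rational singularities, that its ideal is generated by 3×3 catalecticant minors, and that its singular locus is the Veronese cone. We give a short proof of this theorem and of its extension to the varieties $\mathrm{Gor}_{\le}(T)$ with $t_1=2$. The equations and the rationality of the singularities come from one induction on the number of variables, using a Koszul complex on projective space and an equivariant projection onto the ideal of minors. A separate elementary argument recovers Raicu's refinement that one catalecticant suffices.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $0$, and let $n,d\ge2$. Let $S_d$ be the space of forms of degree $d$ in $x_1,\dots,x_n$, and let $R$ be its coordinate ring. The ring $D=k[\partial_1,\dots,\partial_n]$ acts on forms by differentiation. For $m\in D_d$, let $z_m\in R$ be the linear function $f\mapsto mf$. The $z_m$ with $m$ a monomial are the variables of $R$.

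For $0\le e\le d$, the *catalecticant* is the matrix
$$C_e=\mathrm{Cat}(e,d-e;n)=(z_{pq}),$$
whose rows and columns are indexed by the monomials $p\in D_e$ and $q\in D_{d-e}$. Thus $\operatorname{rank}C_e(f)=\dim D_ef$. We write $I_t(M)$ for the ideal of $t\times t$ minors of a matrix $M$.

Let $\Sigma_s\subset S_d$ be the closure of the set of sums $L_1^d+\dots+L_s^d$, where the linear forms $L_i$ span a space of dimension at most $2$. Then $\Sigma_1$ is the cone over the Veronese variety and $\Sigma_2$ is the cone over its chordal variety.

**Theorem (Kanev).** *Let $2\le s\le d$.*

1. *$\Sigma_s$ is normal and Cohen–Macaulay, with rational singularities.*
2. *The ideal of $\Sigma_s$ is $I_3(C_1)+I_{s+1}(C_s)$.*
3. *If $2s\le d$, then $\operatorname{Sing}\Sigma_s=\Sigma_{s-1}$. If $2s>d$ and $n\ge3$, then $\operatorname{Sing}\Sigma_s=\Sigma_1$.*

In the remaining case, $2s>d$ and $n=2$, the variety is all of $S_d$. The case $s=2$ is the main theorem of [Ka, Theorem 3.3]. The general case contains [Ka, Theorem 4.3], because $\Sigma_s=\mathrm{Gor}_{\le}(T_{2,s})$; see Step 1 in §4.

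### Previous proofs

Kanev first proves Porras's theorem [Po] on the varieties $\{\operatorname{rank}C_1\le r\}$. This takes Bott's theorem, a comparison of Schur modules in different numbers of variables, the Cohen–Macaulayness of determinantal schemes, and a tangent space computation. He then builds a relative Eagon–Northcott resolution over a Grassmannian and applies Bott's theorem again.

The shortest derivation of (2) that we know is that of Landsberg and Ottaviani [LO, §§2.3, 3.1]. It quotes three results: Porras's equations, symmetric inheritance, and the case $n=2$. Similarly, (1) follows from the case $n=2$ [CMSV] and the theory of collapsings of homogeneous bundles [Ke2, Lő]. Raicu [R1] obtains the equations, for all Segre–Veronese varieties, by a calculus of tableaux.

Toric charts [KMZ] describe the singularities of $\Sigma_2$ away from the vertex. Vanishing theorems on Hilbert schemes [CP] apply when $d$ is large compared with $n$.

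### What is new

The contribution is the proof. Let $X_n$ be the scheme defined by the minors in (2), not yet known to be reduced. Every form in $X_n$ is killed by some $c_1\partial_1+c_2\partial_2+c_3\partial_3\ne0$. The pairs $([c],f)$ form a bundle over $\mathbb P^2$ with fibre $X_{n-1}$.

The key point, Lemma 2, is that this bundle has the same global functions as $X_n$ and no higher cohomology. The reason is that a $GL_n$-equivariant projection onto the ideal of minors also commutes with *singular* matrices. Primality and rational singularities then pass together from $X_{n-1}$ to $X_n$.

The proof uses no Grassmannians, Schur functors, highest weights, Bott's theorem, or theorems on determinantal ideals. The binary case and Porras's theorem for $r=2$ are not assumed. They are the cases $n=2$ and $2s>d$ of the conclusion.

### Tools

Besides Koszul complexes, we use three textbook facts.

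**(A)** On $\mathbb P^r$, the sheaves $\mathcal O(-1),\dots,\mathcal O(-r)$ have no cohomology, $\mathcal O$ has only $H^0=k$, and $H^r(\mathcal O(-r-1))=k$. Quasi-coherent sheaves have no cohomology above degree $r$ [Ha, Chapter III].

**(B)** Finite-dimensional rational representations of $GL_n$ are completely reducible.

**(C)** A variety $X$ has *rational singularities* if one resolution $\mu:\widetilde X\to X$, or equivalently every resolution, satisfies $\mu_*\mathcal O_{\widetilde X}=\mathcal O_X$ and $\mathrm R^i\mu_*\mathcal O_{\widetilde X}=0$ for $i>0$. Such a variety is normal and Cohen–Macaulay [KM, Theorem 5.10]. The property is local and passes from $X$ to $\mathbb A^2\times X$.

## 2. A Koszul complex on projective space

The following lemma is essentially Kempf's [Ke1]; see also [Ei, CK]. We include its proof.

**Lemma 1.** *Let $p_0,\dots,p_r\in D_e$ be distinct monomials, with $r\ge1$ and $e\le d$. Let $M$ consist of the corresponding rows of $C_e$, and let $I=I_{r+1}(M)$. Then*
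$$Z=\{([c],f)\in\mathbb P^r\times S_d:\ (c_0p_0+\dots+c_rp_r)f=0\}$$
*is a vector bundle over $\mathbb P^r$, and*
$$H^0(Z,\mathcal O_Z)=R/I,\qquad H^i(Z,\mathcal O_Z)=0\quad(i>0).$$
*The projection $Z\to\operatorname{Spec}R/I$ is an isomorphism over the open set where $M$ has rank $r$.*

*Proof.* Let $N$ be the number of columns of $M$. Then $Z$ is defined by the $N$ equations $cM(f)=0$. For each $c\ne0$ they are independent linear equations in $f$, because multiplication by $\sum c_ip_i$ is injective on $D$. So $Z$ is a subbundle of codimension $N$, and the Koszul complex of these equations is a resolution.

Pushing forward along the affine map $\mathbb P^r\times S_d\to\mathbb P^r$ gives an exact sequence of sheaves of graded $R$-modules
$$\cdots\to\mathcal K_2\to\mathcal K_1\to\mathcal O\otimes R\to\mathcal A\to0,
\qquad \mathcal K_j=\mathcal O(-j)\otimes R(-j)^{\binom Nj}.$$
Here $\mathcal A$ is the direct image of $\mathcal O_Z$, and has the same cohomology.

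Let $\mathcal B_j$ be the image of $\mathcal K_j$. By (A), the sheaves $\mathcal K_1,\dots,\mathcal K_r$ have no cohomology. The sequences $0\to\mathcal B_{j+1}\to\mathcal K_j\to\mathcal B_j\to0$ therefore give
$$H^i(\mathcal B_1)\cong H^{i+r}(\mathcal B_{r+1}).$$
This vanishes for $i>0$. For $i=0$ it is a quotient of $H^r(\mathcal K_{r+1})=R(-r-1)^{\binom N{r+1}}$. Hence $H^i(\mathcal A)=0$ for $i>0$, and $R\to H^0(\mathcal A)$ is onto, with kernel generated by at most $\binom N{r+1}$ forms of degree $r+1$.

The $\binom N{r+1}$ minors generating $I$ have this degree and vanish on $Z$. To see that they generate the kernel, it suffices to show that they are linearly independent. Order the monomials of $D$ lexicographically, order the variables $z_m$ by their indices, and use the lexicographic order on $R$. We may assume $p_0>\dots>p_r$. In the minor on columns $q_0>\dots>q_r$, the largest variable is $z_{p_0q_0}$, and it occurs in only one entry. By induction, the leading monomial is $z_{p_0q_0}\cdots z_{p_rq_r}$. Its factors decrease, so it determines the columns. Distinct minors thus have distinct leading monomials.

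In particular, $R/I$ is a domain. Where $M(f)$ has rank $r$, Cramer's rule expresses the unique solution $[c]$ of $cM(f)=0$ as a regular function of $f$. This gives the inverse morphism. ∎

## 3. The splitting lemma

Let $n\ge3$. For $c=(c_1,c_2,c_3,0,\dots,0)\in k^n$, put $\partial_c=c_1\partial_1+c_2\partial_2+c_3\partial_3$. Lemma 1 applies to
$$Z=\{([c],f)\in\mathbb P^2\times S_d:\ \partial_cf=0\},$$
and its ideal $I$ is contained in $I_3(C_1)$.

**Lemma 2.** *Let $J\subset R$ be a $GL_n$-stable ideal containing $I_3(C_1)$. Let $Y$ be the scheme-theoretic intersection $Z\cap(\mathbb P^2\times\operatorname{Spec}R/J)$. Then*
$$H^0(Y,\mathcal O_Y)=R/J,\qquad H^i(Y,\mathcal O_Y)=0\quad(i>0).$$

*Proof.* Applying (B) in each degree, choose a $GL_n$-equivariant $k$-linear projection $\rho$ of $R$ onto $J$. Every $n\times n$ matrix $g$ acts on $R$ by $(g^*F)(f)=F(f\circ g)$. For fixed $F$, the identity
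$$\rho(g^*F)=g^*(\rho F)$$
is polynomial in $g$ and holds for invertible $g$. So it holds for all $g$.

Take for $g$ a projection of $k^n$ with kernel $kc$. The forms $f\circ g$ are exactly the forms killed by $\partial_c$. Hence $\ker g^*$ is the ideal of the fibre $Z_c\subset S_d$, and $\rho$ preserves this ideal.

Since $Z$ is reduced, a local section $\sum a_i\otimes F_i$ of $\mathcal O_{\mathbb P^2}\otimes R$ maps to zero in $\mathcal A$ if and only if $\sum a_i([c])F_i$ vanishes on $Z_c$ for every $[c]$. We have just seen that $1\otimes\rho$ preserves this condition. It therefore induces an idempotent $\mathcal O_{\mathbb P^2}$-linear endomorphism $\bar\rho$ of $\mathcal A$, with image $J\mathcal A$. Its cokernel is the direct image of $\mathcal O_Y$ under the affine map $Y\to\mathbb P^2$.

An idempotent splits $\mathcal A$ as a direct sum. So $H^i(Y,\mathcal O_Y)$ is the cokernel of $\bar\rho$ acting on $H^i(\mathcal A)$. By Lemma 1, this is $0$ for $i>0$, and is $(R/I)/(J/I)=R/J$ for $i=0$. ∎

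## 4. Proof of the theorem

Fix $d$ and $s$, and put
$$J=I_3(C_1)+I_{s+1}(C_s),\qquad X_n=\operatorname{Spec}R/J.$$
A linear change of variables acts on each $C_e$ by constant row and column operations, so $J$ is $GL_n$-stable.

### Step 1. The underlying set of $X_n$ is $\Sigma_s$

We need the following classical fact.

> $(*)$ For $1\le j\le d$, a binary form of degree $d$ killed by a nonzero $q\in k[\partial_1,\partial_2]_j$ lies in $\Sigma_j$.

Indeed, the pairs $([q],f)$ with $qf=0$ form the bundle of Lemma 1 for $n=2$ and $e=r=j$. It has rank $(d+1)-(d-j+1)=j$. If $q$ has $j$ distinct zeros $(a:b)$, it kills the $j$ powers $(ax_1+bx_2)^d$. These are independent by Vandermonde, so they span the fibre. Such fibres are dense in the bundle, which proves $(*)$.

Now let $f\in X_n$. Since $\operatorname{rank}C_1(f)\le2$, we can choose coordinates in which $\partial_3f=\dots=\partial_nf=0$, so $f$ is binary. Since $\operatorname{rank}C_s(f)\le s$, a nonzero binary operator of degree $s$ kills $f$. By $(*)$, $f\in\Sigma_s$.

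Conversely, sums of $s$ powers of binary linear forms, and hence all $f\in\Sigma_s$, satisfy
$$\operatorname{rank}C_e(f)\le\min(e+1,\ s,\ d-e+1)\qquad(0\le e\le d).$$
The cases $e=1$ and $e=s$ give $f\in X_n$. These inequalities are the definition of $\mathrm{Gor}_{\le}(T_{2,s})$, so that variety also equals $\Sigma_s$.

### Step 2. The scheme $X_n$ is integral, with rational singularities

Together with Step 1 and (C), this proves (1) and (2). We use induction on $n$.

*Let $n=2$.* Then $J=I_{s+1}(C_s)$, and $C_s$ has size $(s+1)\times(d-s+1)$. If $2s>d$, then $X_2=S_d$. If $2s\le d$, apply Lemma 1 to $M=C_s$. This matrix has rank exactly $s$ at $x_1^{d-s+1}x_2^{s-1}$. So the lemma shows that $X_2$ is integral and that $Z\to X_2$ is a resolution as in (C).

*Let $n\ge3$.* Take $Y$ as in Lemma 2. Over the chart $U=\{c_3=1\}\cong\mathbb A^2$, consider the automorphism of $U\times S_d$ given by
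$$f\longmapsto f(x_1+c_1x_3,\ x_2+c_2x_3,\ x_3,\dots,x_n).$$
It preserves the subscheme $U\times X_n$ and turns the condition $\partial_cf=0$ into $\partial_3f=0$. On forms not involving $x_3$, each catalecticant is the catalecticant in the other $n-1$ variables, bordered by zeros. Therefore, as schemes,
$$Y|_U\cong\mathbb A^2\times X_{n-1}.\tag{$\dagger$}$$
The other two charts are symmetric. So $Y$ is a locally trivial bundle over $\mathbb P^2$ with fibre $X_{n-1}$. By induction, it is integral and has rational singularities.

By Lemma 2, $R/J=H^0(Y,\mathcal O_Y)$ is a domain. By Lemma 1, the proper map $\pi:Y\to X_n$ is an isomorphism over the open set where $\partial_1f,\partial_2f,\partial_3f$ span a space of dimension $2$. This set contains $x_1^d+x_2^d$, so $\pi$ is birational.

A resolution $\widetilde Y$ of $Y$ is therefore a resolution of the affine variety $X_n$. Since $Y$ has rational singularities, $H^i(\widetilde Y,\mathcal O_{\widetilde Y})=H^i(Y,\mathcal O_Y)$. By Lemma 2 this is $R/J$ for $i=0$ and zero otherwise. So $X_n$ has rational singularities.

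### Step 3. The singular locus

Assume $n\ge3$ or $2s\le d$. Then $J\ne0$, since the minors in Lemma 1 are nonzero. Note that a $t\times t$ minor has zero differential wherever the matrix has rank at most $t-2$.

If $f\in\Sigma_1$, all its catalecticants have rank at most $1$. All generators of $J$ then have zero differential at $f$, so $f$ is a singular point.

If $f\in\Sigma_s\setminus\Sigma_1$, choose coordinates in which $f\in k[x_1,x_2]$. Then $\partial_1f$ and $\partial_2f$ are independent. For $n\ge3$, the map $\pi$ is thus an isomorphism near $f$, and the point above $f$ is $(0,f)$ in $(\dagger)$. Iterating, $X_n$ is smooth at $f$ if and only if $X_2$ is. This settles the case $2s>d$, where $X_2$ is an affine space.

Let $2s\le d$. If $\operatorname{rank}C_s(f)=s$, then $X_2$ is smooth at $f$ by Lemma 1. If the rank is smaller, all the minors defining $X_2$ have zero differential at $f$, so $f$ is singular. Thus
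$$\operatorname{Sing}\Sigma_s=\{f\in\Sigma_s:\operatorname{rank}C_s(f)<s\}.$$

This set contains $\Sigma_{s-1}$. Conversely, a binary form $f$ in this set is killed by two independent binary operators of degree $s$. Write them as $hu$ and $hv$, with $u,v$ coprime of degree $a$, where $1\le a\le s$. The Sylvester matrix of $u,v$ is invertible, so the ideal $(u,v)$ contains all binary operators of degree at least $2a-1$. This ideal kills $hf$, which has degree $d-s+a\ge2a$. Hence $hf=0$. Applying $(*)$ to $\partial_1^{a-1}h$ gives $f\in\Sigma_{s-1}$. This proves (3) and completes the proof of the theorem. ∎

## 5. Complement: one catalecticant suffices

This section is not needed for the theorem. Raicu [R2] proved Geramita's conjecture that the ideal of $\Sigma_2$ equals $I_3(C_e)$ for each $2\le e\le d-2$. His proof combines Kanev's theorem with representation theory. Here is an elementary argument, in the spirit of the Dedekind–Mertens lemma, for minors of every size.

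**Proposition.** *If $t\ge1$ and $0\le e\le d-t$, then $I_t(C_e)\subset I_t(C_{e+1})$.*

*Proof.* In the ring $D^{\otimes t}$, write $u^{(i)}$ for $u$ placed in the $i$-th factor. Let $\mathfrak a_j$ be the ideal generated by the products $v^{(1)}\cdots v^{(j)}$ with $v\in D_1$, and let $\mathfrak a_0=(1)$.

Let $u,v\in D_1$ and $1\le j\le t$. As a polynomial in $\lambda$, the product $\prod_{i\le j}(u^{(i)}-\lambda v^{(i)})$ has all its coefficients in $\mathfrak a_j$, because its values at all $\lambda\in k$ lie there. The same then holds for its multiple
$$\big((u^{(j)})^j-\lambda^j(v^{(j)})^j\big)\prod_{i<j}(u^{(i)}-\lambda v^{(i)}).$$
The coefficient of $\lambda^{j-1}$ is $\pm(u^{(j)})^jv^{(1)}\cdots v^{(j-1)}$. Hence $(u^{(j)})^j\mathfrak a_{j-1}\subset\mathfrak a_j$. By induction,
$$u_1\otimes u_2^2\otimes\dots\otimes u_t^t\in\mathfrak a_t\qquad\text{for all }u_1,\dots,u_t\in D_1.$$

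Put $m=d-e\ge t$. Powers of linear forms span $D_m$, so $D_m^{\otimes t}\subset\mathfrak a_t$. Taking multihomogeneous components, $D_m^{\otimes t}$ is spanned by tensors $vb_1\otimes\dots\otimes vb_t$ with $v\in D_1$ and $b_j\in D_{m-1}$.

For fixed $p_1,\dots,p_t\in D_e$, the determinant $\det(z_{p_iq_j})$ is multilinear in $q_1,\dots,q_t\in D_m$. For $q_j=vb_j$ it equals $\det(z_{(vp_i)b_j})$, which lies in $I_t(C_{e+1})$. ∎

Since $C_{d-t+1}$ is the transpose of $C_{t-1}$, for $t\ge2$ and $d\ge2t-2$ we obtain
$$I_t(C_1)\subset\dots\subset I_t(C_{t-1})=\dots=I_t(C_{d-t+1}).$$
For $t=3$, this and part (2) of the theorem give Raicu's result. For general $t$, these are the equalities and inclusions of [R2, Conjecture 1.2], where the cases $t\le4$ are recorded as known. We do not address the strictness of the inclusions, which is also asserted in that conjecture.
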